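\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\Nd}{\mathcal{N}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hp}{\mathbb{H}}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\erfi}{erfi}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Summation over non-orientable surfaces]{Summation over non-orientable
surfaces in topological gravity and the late-time form factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectral form factor of non-orientable topological gravity is a sum over
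genera whose terms diverge in the late-time ($\tau$-scaling) limit. The sum has
been conjectured to converge nevertheless to the prediction of random matrix
theory. We sum the series in closed form in the orthogonal and symplectic cases
and prove the conjecture for both. The formula also gives the logarithmic and
square-root terms in every genus, together with the cancellations they are
expected to exhibit. For an arbitrary Dyson index $\beta>0$, the conjecture is
proved after averaging over any interval of rescaled time, and the limit is
expressed through the structure factor of the Sine$_\beta$ process.
\end{abstract}

\maketitle

\section{Introduction}

A {\em M\"obius graph} is a connected graph thickened to a surface, with a disc
for each vertex and a band, twisted or not, for each edge. If the surface has
$n$ boundary components and Euler characteristic $2-2g-n$, then
$g\in\frac12\mathbb{Z}_{\geq0}$ is its {\em genus}. The volumes of the spaces of
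metric M\"obius graphs are the amplitudes of {\em non-orientable topological
gravity}, or the non-orientable Airy model \cite{SSYY,W1}. Their Laplace
transforms obey a recursion that makes sense for any {\em Dyson index} $\beta>0$
\cite{W2}, and we take it as the definition of the model.

Put $\alpha=2/\beta$ and $W_{0,1}(x)=-\sqrt{x}/2$. For $(g,n)\neq(0,0)$ and
$X=(x_1,\dots,x_n)$, let
\begin{equation}\label{loop}
\sqrt{x}\;W_{g,n+1}(x,X)=\mathcal{R}_{g,n}[W](x,X),
\end{equation}
where
\begin{align*}
\mathcal{R}_{g,n}[W]={}&W_{g-1,n+2}(x,x,X)
+\sideset{}{'}\sum_{\substack{g_1+g_2=g\\X_1\sqcup X_2=X}}
W_{g_1,|X_1|+1}(x,X_1)\,W_{g_2,|X_2|+1}(x,X_2)\\
&+(1-\alpha)\frac{\partial}{\partial x}W_{g-\frac12,n+1}(x,X)
+\alpha\sum_{i=1}^n\frac{\partial}{\partial x_i}\,
\frac{W_{g,n}(x,X\setminus x_i)-W_{g,n}(X)}{x-x_i}\,.
\end{align*}
The prime excludes the terms containing $W_{0,1}$, and terms of negative genus
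are zero. All $W_{g,n}$ are holomorphic for $x_i\notin(-\infty,0]$. This is the
recursion of \cite[Section 2.1]{W1} and \cite{W2} for the density of states
$$\rho(E)=\frac{\sqrt{E}}{2\pi},$$
with the sign of $x$ reversed and the contour integral evaluated by residues.
The values $\beta=2,1,4$ give the orientable, orthogonal and symplectic theories.

Define $Z_g$ and the generating function $\Zc_\beta$ by
\begin{align*}
W_{g,2}(x_1,x_2)&=\int_0^\infty\!\!\int_0^\infty
e^{-s_1x_1-s_2x_2}Z_g(s_1,s_2)\,ds_1ds_2,\\
\Zc_\beta(\hbar;s_1,s_2)&=\sum_{g=0,\frac12,1,\dots}\hbar^{2g}Z_g(s_1,s_2).
\end{align*}
We shall see that $Z_g$ extends holomorphically to $\Hp^2$, where
$\Hp=\{\re s>0\}$, and that the series converges there for all $\hbar\in\C$.
For $\sigma>0$, the {\em spectral form factor} is
$$K_\beta(\hbar,t)=\Zc_\beta\Big(\hbar;\frac\sigma2+it,\frac\sigma2-it\Big).$$
In the physics literature $\hbar=e^{-S_0}$, $t$ is the time and $\sigma/2$ is the
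inverse temperature. The {\em $\tau$-scaling limit} is $\hbar\to0^+$ with
$\tau=\hbar t>0$ and $\sigma$ fixed.

Random matrix universality suggests the conjecture
\begin{equation}\label{conj}
\lim_{\hbar\to0^+}\hbar\,K_\beta(\hbar,\tau/\hbar)=\Kc_\beta(\tau),\qquad
\Kc_\beta(\tau)=\int_0^\infty e^{-\sigma E}\rho(E)\,
S_\beta\Big(\frac{\tau}{2\pi\rho(E)}\Big)\,dE.
\end{equation}
Here $S_\beta$ is the bulk structure factor of the Gaussian ensemble. Thus
$S_2(k)=\min(k,1)$ and \cite{Me}
\begin{align*}
S_1(k)&=2\min(k,1)-k\log(2k+1)+\mathbf{1}_{k>1}\,k\log(2k-1),\\
S_4(k)&=\min(k/2,1)-\mathbf{1}_{k<2}\,\tfrac{k}{4}\log|1-k|.
\end{align*}
Saad, Stanford, Yang and Yao \cite{SSYY} proposed (\ref{conj}) for $\beta=2$ and a
general density; see also \cite{BKY,OS}. For the density considered here, their
case follows from Okounkov's two-point formula \cite{O2}, and the limit can be
taken genus by genus.

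This is no longer possible once crosscaps are allowed. For $\beta=1$, the term
$Z_1$ grows like $t^3\log t$ and $Z_{3/2}$ like $t^{9/2}$, so that their
contributions to (\ref{conj}) diverge. Weber, Tall, Haneder, Urbina and Richter
\cite{W1} computed $Z_g$ for $g\leq7/2$. They matched the two sides of
(\ref{conj}) through order $\tau^4$ by fitting hypergeometric functions to the
divergent terms, and argued that the agreement persists to all orders. Weber,
Lents, Dieplinger, Urbina and Richter \cite{W2} reached the same order for
$\beta=4$ and raised the question for arbitrary $\beta$. An indirect argument that
the divergences must cancel is given in \cite{DEHR}, where finding an explicit
resummation is left as an open problem. We prove the following.

\begin{thm}[Late-time limit in the orthogonal and symplectic cases]\label{thm1}
Formula \eqref{conj} holds for $\beta=1$ and $\beta=4$, for all $\sigma>0$ and
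$\tau>0$.
\end{thm}

The proof rests on an explicit summation of the series. All roots below are
principal. For $s_1,s_2\in\Hp$, put
\begin{gather*}
\sigma=s_1+s_2,\qquad \delta=s_1-s_2,\qquad
\omega=\sqrt{s_1}\sqrt{s_2}\sqrt{\sigma},\\
P=e^{\hbar^2(s_1^3+s_2^3)/3},\qquad Q=e^{\hbar^2\sigma^3/3},\qquad
T(a,c)=\frac{\sqrt\pi}{2}\int_0^\hbar a\,e^{-a^2y^2/4}\erfc\frac{cy}2\,dy,
\end{gather*}
and
\begin{align*}
j_+&=P\Big[\arctan\sqrt{s_1/s_2}-T(s_2^{3/2},s_1^{3/2})
-T(\delta\sqrt\sigma,\omega)\Big],\\
j_-&=Q\Big[\pi-\arctan\sqrt{s_1/s_2}-T\big((s_1+\sigma)\sqrt{s_2},s_1^{3/2}\big)
-T(\sigma^{3/2},\omega)\Big].
\end{align*}

\begin{thm}[Two-point function in all genera]\label{thm2}
For $\hbar\in\C$ and $s_1,s_2\in\Hp$, we have
$\Zc_1(\hbar;s_1,s_2)=4\,\Zc_4(-2\hbar;s_1,s_2)$ and
\begin{align}
\Zc_4(\hbar;s_1,s_2)={}&\frac{e^{\hbar^2\sigma^3/12}}{4\sqrt\pi\,\hbar\,\sigma^{3/2}}
\erf\frac{\hbar\omega}{2}-\frac Q8\erfc\frac{\hbar\sigma^{3/2}}2
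-\frac{P}{64}\erfc\frac{\hbar s_1^{3/2}}2\erfc\frac{\hbar s_2^{3/2}}2\nonumber\\
&+\frac{1}{32\pi\sigma}\Big[\delta\,j_++2(s_1+\sigma)\,j_-
+(s_1\leftrightarrow s_2)\Big].\label{closed}
\end{align}
\end{thm}

The agreement with random matrix theory also requires cancellations among the
coefficients of the volumes in each fixed genus. Such cancellations were observed
in low genus in \cite{W1,W2,DEHR}. The terms that are branched at $\sigma=0$ can
be compared with $\Kc_\beta$ without any resummation, and for $\beta=1$ this was
done in \cite{W1} through order $\tau^8$. Theorem \ref{thm2} gives all orders.

\begin{cor}\label{cor}
Let $\beta=1$ or $4$, and let $t>0$. Then
$$Z_g\Big(\frac\sigma2+it,\frac\sigma2-it\Big)=A_g+B_g\log\sigma+C_g\sqrt\sigma$$
with $A_g,B_g,C_g$ meromorphic at $\sigma=0$. The functions $B_g$ and $C_g$ are
polynomials in $t$ of degree at most $2g+1$, and
$$\Kc_\beta(\tau)-\sum_g\tau^{2g+1}\,[t^{2g+1}]\big(B_g\log\sigma+C_g\sqrt\sigma\big)$$
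is meromorphic at $\sigma=0$.
\end{cor}

For general $\beta$, let $(y_i)$ be the Sine$_\beta$ process of \cite{VV}, scaled
to unit intensity. Its structure factor is the positive, translation bounded
measure $S_\beta(dk)$ defined by
$$\operatorname{Var}\sum_if(y_i)=\int\Big|\int f(y)e^{-2\pi iky}dy\Big|^2S_\beta(dk).$$
For $\beta=1,2,4$, it has the density given above. The substitution $E=\tau^2/k^2$
brings $\Kc_\beta$ to a form that makes sense for any such measure:
\begin{equation}\label{Kgen}
\Kc_\beta(\tau)=\frac{\tau^3}{\pi}\int_{k>0}e^{-\sigma\tau^2/k^2}\,
\frac{S_\beta(dk)}{k^4}\,.
\end{equation}

\begin{thm}[Late-time limit for arbitrary Dyson index]\label{thm3}
For all $\beta>0$, $\sigma>0$ and $0<\tau_1<\tau_2$,
$$\lim_{\hbar\to0^+}\int_{\tau_1}^{\tau_2}\hbar\,K_\beta(\hbar,\tau/\hbar)\,d\tau
=\int_{\tau_1}^{\tau_2}\Kc_\beta(\tau)\,d\tau.$$
\end{thm}

Let us describe the proofs and what they borrow. In Section \ref{seccomb}, we
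obtain (\ref{loop}) as a limit of the cut-and-join recursion for polygon gluings.
The positivity of that recursion is used in Section \ref{secsum} to identify the
sum of the series with a covariance of the Airy$_\beta$ process. For real
$s_1,s_2$, identifications of this kind go back to Okounkov \cite{O1} and Sodin
\cite{So}, and related expansions with a Jack parameter appear in Xu \cite{Xu}.
We need complex $s_1,s_2$ and $\hbar$, and so give a proof. Section \ref{secclosed}
derives Theorem \ref{thm2}, and Section \ref{seclate} deduces Theorem \ref{thm1}
and Corollary \ref{cor} from it. Section \ref{secbeta} proves Theorem \ref{thm3}
from the edge-to-bulk limit of Valk\'o and Vir\'ag \cite{VV} and a moment bound
obtained by the method of Bourgade, Mody and Pain \cite{BMP}.

\section{Combinatorics of polygon gluings}\label{seccomb}

Let $\lambda_1,\dots,\lambda_N\in\mathbb{R}$ have joint density proportional to
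$$\prod_{i<j}|\lambda_i-\lambda_j|^\beta\,
\exp\Big(-\frac{\beta N}4\sum_i\lambda_i^2\Big).$$
Put $p_k=\sum_i\lambda_i^k$ and $G(x)=\sum_i(x-\lambda_i)^{-1}$ for
$x\notin\mathbb{R}$. Let $F$ be a smooth function of $\lambda_1,\dots,\lambda_N$
that grows at most polynomially together with its gradient. Integration by parts
gives
\begin{equation}\label{ward}
\E\Big[\big(G^2-NxG+N^2+(1-\alpha)G'\big)F
+\alpha\sum_i\frac1{x-\lambda_i}\frac{\partial F}{\partial\lambda_i}\Big]=0.
\end{equation}

\begin{prop}\label{prop1}
The joint cumulant of $p_{k_1},\dots,p_{k_n}$ is a finite sum
$$\sum_gN^{2-2g-n}\,\Nd^{\alpha}_g(k_1,\dots,k_n).$$
The numbers $\Nd_g=\Nd^\alpha_g$ do not depend on $N$ and have the following
properties.
\begin{enumerate}
\item[(i)] They are non-negative for $\alpha\geq1$, and
$\Nd_g^{\alpha}=(-\alpha)^{2g+2n-2}\Nd_g^{1/\alpha}$.
\item[(ii)] The series $U_{g,n}=\sum_k\Nd_g(k_1,\dots,k_n)\prod_ix_i^{-k_i-1}$
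converges for $|x_i|>2$. Put $m=L^{3/2}/2$. For $(g,n)\neq(0,1)$, as $L\to\infty$,
$$m^{2-2g-n}L^{-n}\,U_{g,n}\Big(2+\frac{x_1}L,\dots,2+\frac{x_n}L\Big)
\longrightarrow W_{g,n}(x_1,\dots,x_n)$$
locally uniformly for $x_i\notin(-\infty,0]$, where $U_{g,n}$ is continued
analytically.
\item[(iii)] For $x_1>0$, we have $W_{g,2}(x,x_1)\to0$ as $x\to+\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Take for $F$ a product of power sums, expand (\ref{ward}) at $x=i\infty$, and pass
to cumulants. Induction on $\sum k_i$ gives the stated form of the cumulants,
together with the following recursion for $k\geq1$ and $J=(k_1,\dots,k_n)$:
\begin{align}
\Nd_g(k,J)={}&\sum_{i+j=k-2}\Big[\Nd_{g-1}(i,j,J)
+\sum_{\substack{g_1+g_2=g\\J_1\sqcup J_2=J}}\Nd_{g_1}(i,J_1)\,\Nd_{g_2}(j,J_2)\Big]
\nonumber\\
&+(\alpha-1)(k-1)\,\Nd_{g-\frac12}(k-2,J)
+\alpha\sum_{i=1}^nk_i\,\Nd_g(k+k_i-2,J\setminus k_i).\label{cj}
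\end{align}
Here $\Nd_0(0)=1$, and all other numbers with a zero argument vanish. Hence
$\Nd_g(k_1,\dots,k_n)$ is a polynomial in $\alpha-1$ and $\alpha$ with non-negative
coefficients. It is homogeneous of degree $2g+2n-2$ if these two quantities are
given degrees $1$ and $2$. The substitution $\alpha\mapsto1/\alpha$ multiplies
them by $-1/\alpha$ and $1/\alpha^2$, which proves (i).

In terms of generating series, (\ref{cj}) reads
$$U_{0,1}=\frac{x-\sqrt{x^2-4}}2,\qquad
\sqrt{x^2-4}\;U_{g,n+1}(x,X)=\mathcal{R}_{g,n}[U](x,X).$$
By induction on $2g+n$, each $U_{g,n}$ is holomorphic on
$(\C P^1\setminus[-2,2])^n$, so the series converges for $|x_i|>2$. Denote the
rescaled functions in (ii) by $\tilde U_{g,n}$, and put
$\tilde U_{0,1}(x)=mL^{-1}(U_{0,1}(2+x/L)-1)$. Then $\tilde U_{0,1}\to W_{0,1}$.
Adding a constant to $U_{0,1}$ does not change $\mathcal{R}_{g,n}$, and so
$$\sqrt{x}\,\sqrt{1+x/(4L)}\;\tilde U_{g,n+1}=\mathcal{R}_{g,n}[\tilde U].$$
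All operations in $\mathcal{R}_{g,n}$ preserve locally uniform convergence of
holomorphic functions, and (ii) follows by induction.

By (i), it is enough to prove (iii) for $\alpha\geq1$. In that case, (ii) shows
that every $W_{g,n}$ other than $W_{0,1}$ is non-negative, non-increasing and
convex in each variable on $(0,\infty)^n$. Therefore
$\mathcal{R}_{g,1}[W](x,x_1)$ stays bounded as $x\to+\infty$, and
$W_{g,2}=O(x^{-1/2})$ by (\ref{loop}).
\end{proof}

\begin{rem}
Recursion (\ref{cj}) is well known. For $\alpha=1$ and $\alpha=2$, it counts the
orientable gluings and all gluings of $n$ rooted polygons, or chord diagrams on
$n$ backbones. Its terms record the effect of one chord; see \cite{AAPZ} for the
corresponding differential operators, and \cite{LC} for general $\alpha$.
\end{rem}

\section{The sum over all genera}\label{secsum}

Let $\Lambda_1<\Lambda_2<\cdots$ be the eigenvalues of the stochastic Airy operator
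with parameter $\beta$, so that $(-\Lambda_i)$ is the Airy$_\beta$ process. Order
the $\lambda_i$ decreasingly, and put
$$q_k=\frac12\sum_i\Big[(\lambda_i/2)^k+(\lambda_i/2)^{k+1}\Big].$$
We use two known facts, valid for all $\beta>0$ as $N\to\infty$.
\begin{enumerate}
\item[(A)] Any finite number of the variables $N^{2/3}(2-\lambda_i)$ converge
jointly in law to the corresponding $\Lambda_i$ \cite{RRV}.
\item[(B)] For $c>0$, the variable $q_{\lfloor cN^{2/3}\rfloor-1}$ converges to
$\sum_ie^{-c\Lambda_i/2}$ in law and with all moments, jointly for any finite set
of values of $c$ \cite[Section 2]{GS}.
\end{enumerate}
For $\hbar>0$, put $E_i=(2\hbar)^{2/3}\Lambda_i$ and
$$\Gamma(\hbar;s_1,s_2)=\Cov\Big(\sum_ie^{-s_1E_i},\ \sum_ie^{-s_2E_i}\Big),$$
where the covariance is bilinear. By (B), the function $\Gamma$ is locally bounded
on $(0,\infty)\times\Hp^2$ and holomorphic in $s=(s_1,s_2)$.

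\begin{prop}\label{prop2}
The functions $Z_g$ exist and extend holomorphically to $\Hp^2$. The series
$\Zc_\beta$ converges locally uniformly on $\C\times\Hp^2$ and equals $\Gamma$ for
$\hbar>0$. Moreover,
\begin{equation}\label{dual}
\Zc_\beta(\hbar;s)=\alpha^2\,\Zc_{4/\beta}(-\alpha\hbar;s).
\end{equation}
\end{prop}

\begin{proof}
First we extend (B) to arbitrary sequences of exponents. Put
$r_k=\sum_i|\lambda_i/2|^k$. The law of $\lambda$ is symmetric, and
$q_k(\lambda)+q_k(-\lambda)=r_{k'}$, where $k'$ is the even one of $k$ and $k+1$.
Also $r_k\leq r_{k_-}+r_{k_+}$ whenever $k_-\leq k\leq k_+$. Thus, by (B), $r_k$ is
bounded in $L^2$ as long as $kN^{-2/3}$ stays in a compact subset of $(0,\infty)$.
In the same range,
$$|q_{k+1}-q_k|\leq\frac12\sum_i|\lambda_i/2|^k\,|1-\lambda_i^2/4|
\leq\frac Ck\,(r_{k/2}+r_{2k})$$
is $O(N^{-2/3})$ in $L^2$. Hence the convergence of covariances in (B) holds for
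any exponents with $kN^{-2/3}\to c$.

Now let $s$ be real. With $k=\lfloor2Ls_1\rfloor$, $l=\lfloor2Ls_2\rfloor$ and
$m=L^{3/2}/2$, put
$$f_{g,L}(s)=\frac{m^{-2g}}4\sum_{a,b\in\{0,1\}}\frac{\Nd_g(k+a,l+b)}{2^{k+a+l+b}},
\qquad F_L(\zeta;s)=\sum_g\zeta^{2g}f_{g,L}(s).$$
Then $F_L$ is a polynomial in $\zeta$, and $F_L(m/N;s)=\Cov(q_k,q_l)$ for every
$N$. Given $\hbar>0$, take $N=\lfloor m/\hbar\rfloor$. As $L\to\infty$, we have
$kN^{-2/3}\to2(2\hbar)^{2/3}s_1$, and similarly for $l$. By the first paragraph,
$F_L(m/N;s)$ tends to $\Gamma(\hbar;s)$ and is bounded locally uniformly in $s$.

If $\alpha\geq1$, the coefficients of $F_L$ are non-negative, and so
$|F_L(\zeta;s)|\leq F_L(m/N;s)$ for $|\zeta|\leq\hbar$. Thus the $F_L$ are bounded,
for large $L$, on compact subsets of $\C\times(0,\infty)^2$. The same is true for
$\alpha<1$, because Proposition \ref{prop1}(i) gives
$$F_L^\alpha(\zeta;s)=\alpha^2F_L^{1/\alpha}(-\alpha\zeta;s).$$
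By Montel's theorem, $F_L(\,\cdot\,;s)$ converges to an entire function that
extends $\Gamma(\,\cdot\,;s)$. Its Taylor coefficients are the locally bounded
limits $f_g(s)=\lim_Lf_{g,L}(s)$.

To identify them, we sum over $k$ and $l$ and use Proposition \ref{prop1}(ii). For
$x_1,x_2>0$, this gives
$$\iint e^{-s_1x_1-s_2x_2}f_{g,L}(s)\,ds
=\frac{1+o(1)}{m^{2g}L^{2}}\,U_{g,2}\big(2e^{x_1/2L},2e^{x_2/2L}\big)
\longrightarrow W_{g,2}(x_1,x_2).$$
Let $\alpha\geq1$. By the continuity theorem for Laplace transforms, the positive
measures $f_{g,L}\,ds$ converge vaguely on $[0,\infty)^2$ to a measure with
transform $W_{g,2}$. This measure equals $f_g\,ds$ in the open quadrant. It has no
mass on the axes, by Proposition \ref{prop1}(iii) and symmetry. Hence $Z_g=f_g$.
The case $\alpha<1$ follows from Proposition \ref{prop1}(i). This proves the
convergence, the equality with $\Gamma$ and (\ref{dual}) for real $s$.

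We pass to complex $s$ by Bernstein's argument for separately analytic functions.
Expand $\Gamma$ in the Chebyshev polynomials of the segment $1\leq\hbar\leq2$. The
coefficients $a_n(s)$ are holomorphic on $\Hp^2$ and locally bounded, uniformly in
$n$. For $s\in[1,2]^2$, the function $\Gamma$ is entire in $\hbar$, with bounds
uniform in $s$. Therefore $\sup_{[1,2]^2}|a_n|^{1/n}\to0$. The two-constants
theorem, applied to each variable in turn, gives the same on every compact subset
of $\Hp^2$. So the Chebyshev series converges to a holomorphic function on
$\C\times\Hp^2$. This function agrees with $\Zc_\beta$ for real $s$, and all the
assertions follow from the identity theorem.
\end{proof}

\section{The orthogonal and symplectic cases}\label{secclosed}

We begin with an integral representation of $j_\pm$.

\begin{prop}\label{prop3}
For $\hbar\in\C$ and $s_1,s_2\in\Hp$, we have
\begin{equation}\label{wedge}
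j_\pm=\frac{e^{\hbar^2(s_1^3+s_2^3)/12}}{2\sqrt{s_1s_2}}
\int_0^\infty\!\!\int_0^\infty
\exp\Big(-\frac{\hbar(\sigma b+s_1r)}2-\frac{(b\pm r)^2}{4s_1}
-\frac{b^2}{4s_2}\Big)\,db\,dr.
\end{equation}
\end{prop}

\begin{proof}
Both sides are holomorphic, so we may take all variables real. Divide the right
side by $P$ for the upper sign and by $Q$ for the lower one. Up to the factor
$1/(2\sqrt{s_1s_2})$, the two integrands become
\begin{gather*}
\exp\Big(-\frac{(r+b+\hbar s_1^2)^2}{4s_1}-\frac{(b+\hbar s_2^2)^2}{4s_2}\Big),\\
\exp\Big(-\frac{(r-b+\hbar s_1^2)^2}{4s_1}
-\frac{(b+\hbar s_2(s_1+\sigma))^2}{4s_2}\Big).
\end{gather*}
At $\hbar=0$, we have centered Gaussian integrals over wedges, and the right side
of (\ref{wedge}) is the angle of the wedge in orthonormal coordinates. These
angles are $\arctan\sqrt{s_1/s_2}$ and $\pi-\arctan\sqrt{s_1/s_2}$.

On the two integrands, $\partial_\hbar$ acts as
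$s_2^2\,\partial_b+\sigma\delta\,\partial_r$ and
$s_2(s_1+\sigma)\,\partial_b+\sigma^2\partial_r$ respectively. The derivative of
each integral is thus a combination of Gaussian integrals over the sides $b=0$ and
$r=0$. Evaluating them gives the derivatives of the first and the second term $-T$
in the definition of $j_\pm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The relation between $\Zc_1$ and $\Zc_4$ is (\ref{dual}). Both sides of
(\ref{closed}) are holomorphic, and for $\hbar>0$ they depend only on
$\hbar^{2/3}s_1$ and $\hbar^{2/3}s_2$. So we may assume that $\hbar=1$ and
$s_1,s_2>0$.

For $\beta=4$, the points $-E_i=-2^{2/3}\Lambda_i$ form the Pfaffian edge process
of the Gaussian symplectic ensemble; see \cite{TW} or \cite[Section 3.9]{AGZ}. Let
$K_{\Ai}(x,y)=\int_0^\infty\Ai(x+z)\Ai(y+z)\,dz$ and
$$M(x,y)=-\int_x^\infty K_{\Ai}(z,y)\,dz
+\frac12\int_x^\infty\!\Ai\;\int_y^\infty\!\Ai.$$
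The first two correlation functions of this process are given by
$$\rho_1(x)=\tfrac12M_x(x,x),\qquad
\rho_1(x)\rho_1(y)-\rho_2(x,y)=\tfrac14(MM_{xy}-M_xM_y),$$
where the subscripts of $M$ denote partial derivatives. By Proposition \ref{prop2},
$\Zc_4=I_1-I_2$ with
$$I_1=\int e^{\sigma x}\rho_1(x)\,dx,\qquad
I_2=\frac14\iint e^{s_1x+s_2y}(MM_{xy}-M_xM_y)\,dx\,dy.$$

Recall that $\Ai(x)=\frac1{2\pi i}\int e^{u^3/3-ux}du$ along any vertical line in
$\Hp$. Parseval's formula on the line $\re u=\sigma/2$ gives
\begin{equation}\label{I1}
I_1=\frac{e^{\sigma^3/12}}{4\sqrt\pi\,\sigma^{3/2}}
-\frac Q8\erfc\frac{\sigma^{3/2}}2.
\end{equation}
The same representation of $\Ai$ yields
$$M(x,y)=\frac1{(2\pi i)^2}\iint e^{(u^3+v^3)/3-ux-vy}\,
\frac{u-v}{2uv(u+v)}\,du\,dv.$$
Take $u=s_1/2+ip$ and $v=s_2/2+iq$, and put $w=u+v$. Then $u+\bar u=s_1$,
$v+\bar v=s_2$, $w+\bar w=\sigma$, and $(u^3+\bar u^3)/3=s_1^3/12-s_1p^2$. Write
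$$\langle f\rangle=e^{(s_1^3+s_2^3)/12}\,\frac{\sqrt{s_1s_2}}\pi
\iint f\,e^{-s_1p^2-s_2q^2}\,dp\,dq.$$
This functional is invariant under $(u,v)\leftrightarrow(\bar u,\bar v)$. In
Parseval's formula, the expression $MM_{xy}-M_xM_y$ produces the symmetrized factor
$\frac12(u-\bar u)(v-\bar v)$. Therefore
$$I_2=\frac1{128\pi\sqrt{s_1s_2}}\Big\langle
\frac{(u-\bar u)(v-\bar v)(u-v)(\bar u-\bar v)}{u\bar u\,v\bar v\,w\bar w}
\Big\rangle=\frac{\langle R\rangle}{64\pi\sigma\sqrt{s_1s_2}},$$
where we used $1/(w\bar w)=(1/w+1/\bar w)/\sigma$ and put
$$R=\Big(\frac1{\bar u}-\frac1u\Big)\Big(\frac1{\bar v}-\frac1v\Big)
\frac{(u-v)(\bar u-\bar v)}{w}.$$
Clearing denominators, one checks the partial fraction decomposition
\begin{align*}
R={}&\frac{16}w+\frac{s_1}{u\bar v}+\frac{s_2}{\bar uv}
+\frac2{\bar u}-\frac2u+\frac2{\bar v}-\frac2v\\
&-\frac{\delta}{uw}-\frac{2(s_1+\sigma)}{\bar uw}
+\frac{\delta}{vw}-\frac{2(s_2+\sigma)}{\bar vw}.
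\end{align*}
The four terms with numerator $2$ cancel in $\langle R\rangle$. In the other terms,
we write each factor as $1/z=\int_0^\infty e^{-rz}dr$ and integrate over $p$ and
$q$. Using Proposition \ref{prop3}, we get
\begin{gather*}
\Big\langle\frac1w\Big\rangle
=\sqrt{\frac{\pi s_1s_2}\sigma}\,e^{\sigma^3/12}\erfc\frac\omega2,\qquad
\Big\langle\frac1{uw}\Big\rangle=2\sqrt{s_1s_2}\,j_+,\qquad
\Big\langle\frac1{\bar uw}\Big\rangle=2\sqrt{s_1s_2}\,j_-,\\
\Big\langle\frac1{u\bar v}\Big\rangle=\Big\langle\frac1{\bar uv}\Big\rangle
=\pi\sqrt{s_1s_2}\,P\erfc\frac{s_1^{3/2}}2\erfc\frac{s_2^{3/2}}2.
\end{gather*}
The averages of $1/(vw)$ and $1/(\bar vw)$ are obtained by exchanging $s_1$ and
$s_2$. Subtracting $I_2$ from (\ref{I1}) gives (\ref{closed}).
\end{proof}

\begin{rem}
For $\beta=1$, Theorem \ref{thm2} gives
$$Z_0=\frac{\sqrt{s_1s_2}}{\pi\sigma},\qquad
Z_{1/2}=\frac{\sqrt{s_1s_2}\,(\sqrt{s_1}+\sqrt{s_2})}{\sqrt\pi}
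-\frac{s_1s_2}{\sqrt{\pi\sigma}}.$$
At $s_{1,2}=\sigma/2\pm it$ with $t\to\infty$, it gives
$$Z_1=\frac{t^3}\pi\Big(\log\frac{4t}\sigma-\frac{10}3+o(1)\Big),\qquad
Z_{3/2}\sim-\frac{\sqrt{2\pi}}{3\pi}\,t^{9/2}.$$
These agree with the terms computed directly from the recursion in
\cite[(1.10)]{W1}.
\end{rem}

\section{The late-time limit}\label{seclate}

Throughout this section, $s_1=\sigma/2+it$ and $s_2=\sigma/2-it$ with $t>0$. To treat
both ensembles at once, we allow $\hbar$ to have either sign.

\begin{prop}\label{prop4}
Let $\sigma>0$, let $\theta\neq0$ be real, and put $\hbar=\theta/t$. As $t\to\infty$,
$\hbar\,\Zc_4(\hbar;s_1,s_2)$ tends to
\begin{equation}\label{Phi}
\Phi(\theta)=\frac1{4\pi\sigma}\int_0^\theta e^{-\sigma\eta^2/4}d\eta
-\frac\theta{8\pi\sigma}\;\mathrm{p.v.}\!\int_\theta^\infty e^{-\sigma\eta^2/4}
\Big(\frac1{\eta-2\theta}-\frac1\eta\Big)d\eta.
\end{equation}
\end{prop}

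\begin{proof}
Put $\nu=t^2/|s_1|^2$. Then $\nu\to1$ and
$\hbar^2(s_1^3+s_2^3)/12\to-\sigma\theta^2/4$. The substitution $b=t\xi$, $r=2y$ turns
(\ref{wedge}) into
\begin{equation}\label{osc}
j_\pm=\big(e^{-\sigma\theta^2/4}+o(1)\big)\int_0^\infty e^{i\phi(y)}
\int_0^\infty a_\pm(\xi,y/t)\,e^{\pm i\nu\xi y}\,d\xi\,dy,
\end{equation}
where
$$\phi(y)=-\theta y+\frac{\nu y^2}t,\qquad
a_\pm(\xi,z)=\exp\Big(-\frac{\sigma\theta(\xi+z)}2
-\frac{\sigma\nu(\xi^2\pm2\xi z+2z^2)}4\Big).$$
The quadratic forms in $a_\pm$ are positive definite. So $a_\pm$ are Schwartz
functions, with bounds uniform in $\nu\in[\frac12,1]$. After two integrations by
parts, the inner integral in (\ref{osc}) equals
$$\pm\frac{i\,a_\pm(0,y/t)}{\nu y}+O(y^{-2}),$$
uniformly in large $t$.

We claim that the range $y>Y$ contributes $O(Y^{-1}+t^{-1/2})$ to (\ref{osc}) for
$1\leq Y\leq|\theta|t/4$. The amplitude $a_\pm(0,y/t)/y$ has supremum and total
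variation $O(1/y_0)$ on any ray $[y_0,\infty)$. On $[Y,|\theta|t/4]$, the derivative
$\phi'$ is monotone and $|\phi'|\geq|\theta|/2$, so van der Corput's first derivative
test gives $O(1/Y)$. On $[|\theta|t/4,\infty)$, we have $\phi''=2\nu/t$, and the
second derivative test gives $O(t^{1/2}\cdot t^{-1})$. This proves the claim.

We may therefore pass to the limit in (\ref{osc}), the outer integral becoming an
improper one. With $\eta=\xi+\theta$, we obtain
$$j_+\to\int_0^\infty\!\!\int_\theta^\infty
e^{-\sigma\eta^2/4+iy(\eta-2\theta)}\,d\eta\,dy,\qquad
j_-\to\int_0^\infty\!\!\int_\theta^\infty e^{-\sigma\eta^2/4-iy\eta}\,d\eta\,dy.$$
Note that $\im\int_0^Ye^{ixy}dy=(1-\cos Yx)/x$, and that the endpoint $\theta$
differs from $0$ and $2\theta$. By the Riemann--Lebesgue lemma, $\im(j_++j_-)$ tends
to the principal value integral in (\ref{Phi}).

Now multiply (\ref{closed}) by $\hbar$. Both $\hbar\delta$ and $2\hbar(s_1+\sigma)$
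tend to $2i\theta$, and exchanging $s_1$ with $s_2$ is complex conjugation. So the
second line of (\ref{closed}) gives the second term of (\ref{Phi}). The term with
$\erf$ gives the first term of (\ref{Phi}).

The two remaining terms of (\ref{closed}) are bounded, and so do not contribute.
This is clear for the term with $Q$. The term with $P$ is $-1/64$ times the squared
modulus of
$$e^{\hbar^2s_1^3/3}\erfc\frac{\hbar s_1^{3/2}}2
=\frac{2e^{\hbar^2s_1^3/12}}{\sqrt{\pi s_1}}
\int_0^\infty e^{i\phi(y)}a_+(0,y/t)\,dy,$$
and the last integral is $O(t^{1/2})$ by the second derivative test.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The expression in parentheses in (\ref{Phi}) is the derivative of
$\log|1-2\theta/\eta|$, which vanishes at $\eta=\theta$. Integrating both terms by
parts, we find
\begin{align*}
\Phi(\theta)={}&\frac{\operatorname{sgn}\theta}{8\pi}\int_0^\infty
\eta\,e^{-\sigma\eta^2/4}\min(\eta,|\theta|)\,d\eta\\
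&-\frac\theta{16\pi}\int_\theta^\infty\eta\,e^{-\sigma\eta^2/4}
\log\Big|1-\frac{2\theta}\eta\Big|\,d\eta.
\end{align*}
On the other hand, the substitution $E=\eta^2/4$ gives
$$\Kc_\beta(\tau)=\frac1{8\pi}\int_0^\infty\eta^2e^{-\sigma\eta^2/4}\,
S_\beta(2\tau/\eta)\,d\eta.$$
For $\beta=4$, the limit in (\ref{conj}) is $\Phi(\tau)$. This equals $\Kc_4(\tau)$,
because
$$\eta\,S_4(2\tau/\eta)=\min(\eta,\tau)
-\mathbf{1}_{\eta>\tau}\,\frac\tau2\log\Big|1-\frac{2\tau}\eta\Big|.$$
For $\beta=1$, the limit is $-2\Phi(-2\tau)$ by (\ref{dual}). Replace $\eta$ by
$-\eta$ in the range $-2\tau<\eta<0$. The result is $\Kc_1(\tau)$, because
\[
\eta\,S_1(2\tau/\eta)=2\min(\eta,2\tau)-2\tau\log\Big(1+\frac{4\tau}\eta\Big)
+\mathbf{1}_{\eta<2\tau}\,2\tau\log\Big(\frac{4\tau}\eta-1\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Fix $t$. The roots $\sqrt{s_1}$ and $\sqrt{s_2}$ are holomorphic at $\sigma=0$.
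Modulo holomorphic functions, $\arctan\sqrt{s_1/s_2}$ equals $-\frac i2\log\sigma$,
and $\arctan\sqrt{s_2/s_1}$ equals $\frac i2\log\sigma$. This gives the stated
decomposition.

Odd powers of $\sqrt\sigma$ in (\ref{closed}) come only from
$\erfc(\hbar\sigma^{3/2}/2)$ and from the terms $T(a,\omega)$. The odd part of
$T(a,\omega)$ is $\frac\pi2\erf(\hbar a/2)$. Collecting terms, and writing
$\erfi z=-i\erf(iz)$, we get for $\beta=4$
\begin{align*}
\sum_g\hbar^{2g}B_g&=\frac{t\,(P-Q)}{16\pi\sigma},\\
\sqrt\sigma\sum_g\hbar^{2g}C_g&=\frac{tP}{16\sigma}\erfi(\hbar t\sqrt\sigma)
+\frac Q{32}\erf\frac{\hbar\sigma^{3/2}}2.
\end{align*}
Here $P=e^{\hbar^2(\sigma^3/12-\sigma t^2)}$, so the degree bound follows. The
leading coefficients sum to
\begin{equation}\label{sing}
\frac{\tau}{16\pi\sigma}\Big[(e^{-\sigma\tau^2}-1)\log\sigma
+\pi e^{-\sigma\tau^2}\erfi(\tau\sqrt\sigma)\Big].
\end{equation}
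For real $c\neq\theta$, differentiation in $\sigma$ shows that
$$\mathrm{p.v.}\!\int_\theta^\infty\frac{e^{-\sigma(\eta^2-c^2)/4}}{\eta-c}\,d\eta
+\frac12\log\sigma+\frac\pi2\erfi\frac{c\sqrt\sigma}2$$
is an entire function of $\sigma$. Take $c=2\theta$ and $c=0$ in (\ref{Phi}). We see
that $\Phi(\tau)$ differs from (\ref{sing}) by a meromorphic function of $\sigma$,
for either sign of $\tau$. This proves the case $\beta=4$. The case $\beta=1$ follows
from (\ref{dual}) and $\Kc_1(\tau)=-2\Phi(-2\tau)$.
\end{proof}

\section{Arbitrary Dyson index}\label{secbeta}

Here $\beta>0$ is arbitrary and $\hbar>0$. Valk\'o and Vir\'ag \cite{VV} proved that,
as $a\to+\infty$, the point process $2\sqrt a\,(a-\Lambda_i)$ converges in law to the
stationary process Sine$_\beta$ of intensity $1/2\pi$. In our notation, this says:
\begin{enumerate}
\item[(C)] For fixed $E>0$ and $\hbar\to0$, the points $\rho(E)(E-E_i)/\hbar$ converge
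in law to the Sine$_\beta$ process of unit intensity.
\end{enumerate}
To integrate this statement over $E$, we need a uniform bound.

\begin{prop}\label{prop5}
For $E\in\mathbb{R}$ and $0<\hbar\leq1$, the number of points $E_i$ in
$(E-\hbar,E+\hbar)$ has $L^4$ norm at most $C(1+|E|)^{1/2}$, where $C$ depends only on
$\beta$.
\end{prop}

\begin{proof}
We use the loop equation as in \cite{BMP}. Let $\eta=\im x>0$, and put
$$u=G-\frac{Nx}2,\qquad D=\frac{N^2(x^2-4)}4,\qquad\Pi=u^2-D=G^2-NxG+N^2.$$
Both $G$ and $-Nx/2$ have negative imaginary part, so
$$\sum_i|x-\lambda_i|^{-2}=\frac{|\im G|}\eta\leq\frac{|u|}\eta.$$
Take $F=\bar\Pi$ in (\ref{ward}). Since
$\partial\Pi/\partial\lambda_i=2u/(x-\lambda_i)^2$, we obtain
$$\E|\Pi|^2\leq|1-\alpha|\,\eta^{-1}\E|\Pi u|+2\alpha\,\eta^{-2}\E|u|^2.$$
Hence $\E|\Pi|^2\leq C\eta^{-2}\E|u|^2$. Together with $|u|^4\leq2|\Pi|^2+2|D|^2$, this
gives $\|u\|_4\leq C(\eta^{-1}+|D|^{1/2})$.

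The number of $\lambda_i$ within distance $\eta$ of $\re x$ is at most
$2\eta|\im G|\leq2\eta|u|$. Its $L^4$ norm is thus at most $C(1+\eta|D|^{1/2})$. For
$x=2-(2\hbar N)^{-2/3}(E-i\hbar)$ and $N\to\infty$, we have
$\eta|D|^{1/2}\to\frac12|E-i\hbar|^{1/2}$. It remains to apply (A) and Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Proposition \ref{prop2}, $K_\beta$ is a variance, and so is non-negative. It is
therefore enough to prove convergence against a test function
$\varphi\in C_c^\infty(0,\infty)$. Let $(E_j')$ be an independent copy of $(E_j)$, and
define
\begin{align*}
\Bc_\hbar(w,\psi)={}&\hbar\,\E\sum_{i,j}w(E_i)w(E_j)\,
\psi\Big(\frac{E_i-E_j}\hbar\Big)\\
&-\hbar\,\E\sum_{i,j}w(E_i)w(E'_j)\,\psi\Big(\frac{E_i-E'_j}\hbar\Big).
\end{align*}
With $w_0(E)=e^{-\sigma E/2}$ and $\psi_0(u)=\int\varphi(\tau)e^{-i\tau u}d\tau$, we have
$$\int\varphi(\tau)\,\hbar K_\beta(\hbar,\tau/\hbar)\,d\tau=\Bc_\hbar(w_0,\psi_0).$$
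Let $\gamma$ be the reduced covariance measure of the Sine$_\beta$ process of unit
intensity, including its atom at $0$. It is even, and its Fourier transform is
$S_\beta$. The local second moments of the process are finite by (C) and Proposition
\ref{prop5}. So $|\gamma|$ is translation bounded, by stationarity and the
Cauchy--Schwarz inequality. We claim that, for $(w,\psi)=(w_0,\psi_0)$,
\begin{equation}\label{Blim}
\lim_{\hbar\to0}\Bc_\hbar(w,\psi)=\int_0^\infty w(E)^2\rho(E)
\int\psi\big(v/\rho(E)\big)\,\gamma(dv)\,dE.
\end{equation}

First let $w\in C_c(0,\infty)$ and $\psi\in C_c(\mathbb{R})$. Choose
$\chi\in C_c(\mathbb{R})$ with integral $1$, and replace the prefactor $\hbar$ in
$\Bc_\hbar$ by $\int\chi((E_i-E)/\hbar)\,dE$. Then $\Bc_\hbar$ is the integral over $E$
of
$$\E\sum_{i,j}\chi(u_i)\,\psi(u_i-u_j)\,w(E+\hbar u_i)\,w(E+\hbar u_j),\qquad
u_i=\frac{E_i-E}\hbar,$$
minus the same expression with $E_j'$ in place of $E_j$. For small $\hbar$, these sums
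vanish unless $E$ lies in a fixed compact subset of $(0,\infty)$. By Proposition
\ref{prop5}, they are bounded in $L^2$, uniformly in $E$ and $\hbar$. Hence (C) gives
the convergence of their expectations, and (\ref{Blim}) follows by bounded
convergence.

To remove the restriction on the supports, introduce the seminorms
$$\|\psi\|_*=\sum_{n\in\mathbb{Z}}\sup_{|u-n|\leq1}|\psi(u)|,\qquad
\|w\|_\hbar^2=\hbar\sum_{n\in\mathbb{Z}}
\E\Big(\sum_{n\hbar\leq E_i<(n+1)\hbar}|w(E_i)|\Big)^2.$$
The Cauchy--Schwarz inequality gives
$$|\Bc_\hbar(w,\psi)-\Bc_\hbar(\tilde w,\psi)|\leq
2\|\psi\|_*\,\|w-\tilde w\|_\hbar\,\big(\|w\|_\hbar+\|\tilde w\|_\hbar\big).$$
Choose $w_\varepsilon\in C_c(0,\infty)$ with $0\leq w_\varepsilon\leq w_0$ and
$w_\varepsilon=w_0$ on $[\varepsilon,1/\varepsilon]$. For small $\hbar$, the terms with
$n<0$ contribute at most $\hbar\,\E(\sum_ie^{-\Lambda_i})^2=O(\hbar)$ to
$\|w_0\|_\hbar^2$. Applying Proposition \ref{prop5} to the other terms, we see that
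$\|w_0\|_\hbar$ stays bounded and that
$$\limsup_{\hbar\to0}\|w_0-w_\varepsilon\|_\hbar^2\leq
C\int_{(0,\varepsilon)\cup(1/\varepsilon,\infty)}(1+E)\,e^{-\sigma E}\,dE.$$
The right side tends to $0$ with $\varepsilon$. The Schwartz function $\psi_0$ is a
limit of compactly supported continuous functions in $\|\cdot\|_*$. Finally, the inner
integral in (\ref{Blim}) is at most $C(1+\rho(E))\|\psi\|_*$ in absolute value. Thus
(\ref{Blim}) holds for $(w_0,\psi_0)$.

Since $2\pi\rho(E)=\sqrt E$, we have
$$\int\psi_0\big(v/\rho(E)\big)\,\gamma(dv)=\sqrt E\int\varphi(k\sqrt E)\,S_\beta(dk).$$
Insert this in (\ref{Blim}), exchange the integrals and substitute $E=\tau^2/k^2$. The
result is $\int\varphi(\tau)\Kc_\beta(\tau)\,d\tau$, with $\Kc_\beta$ given by
(\ref{Kgen}).
\end{proof}

\section{Closing Remarks}

Formula (\ref{closed}) shows how the divergences of fixed genus disappear. The terms
$\log t$ come from the angle $\arctan\sqrt{s_1/s_2}$ of the wedge in (\ref{wedge}).
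The excess powers of $t$ come from expanding in $\hbar s_i^{3/2}$, which is of size
$\tau\sqrt t$. The unexpanded integral has a finite limit, because the linear term of
its phase cuts off the logarithm.

Two questions are not settled here. For $\beta\notin\{1,2,4\}$, we have proved
(\ref{conj}) only after integration over an arbitrarily short interval of $\tau$. A
pointwise statement would require control of the oscillating part of the
Airy$_\beta$ pair correlation at large distances. Also, our results concern the
density $\rho(E)=\sqrt E/2\pi$ and do not cover non-orientable Jackiw--Teitelboim
gravity, whose volumes need to be regularized.

\end{document}
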